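\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dn}{{\downarrow}}

\title{On Cherry-picking and Gene Conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ancestral recombination graphs describe how a sample of sequences arose through mutation and recombination. A classical problem is to find such a graph with as few recombination events as possible. In this paper, we determine the parameterized complexity of this problem when an event may be a crossover or a gene conversion. We show that it is W[1]-hard in the number~$k$ of events, whether or not the ancestral sequence is known. The same holds for every fixed bound $c\ge2$ on the number of crossovers per event, although the problem without such a bound is fixed-parameter tractable for a known ancestral sequence. The graphs in our construction can be described by attaching sets of sites to the pairs of a cherry-picking sequence and then hiding one leaf. Lastly, we show that, under the Exponential Time Hypothesis, the exponent $O(k)$ of a simple picking algorithm is optimal up to a logarithmic factor.
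\end{abstract}

\section{Introduction}\label{sec:intro}

The history of a sample of DNA sequences is rarely a tree, because a sequence can inherit material from two parents. In a \emph{crossover}, it takes a prefix from one parent and a suffix from the other. In a \emph{gene conversion}, it takes one interval from one parent and everything else from the other. A history with such events is called an ancestral recombination graph (ARG). If each site mutates only once, parsimony leads to the following question. Given a binary matrix and an integer~$k$, is there an ARG with at most $k$ events that explains the matrix?

The study of this number goes back to Hudson and Kaplan~\cite{HK}, and computing it is NP-hard~\cite{WZZ,BS}. Polynomial-time algorithms exist when the cycles of the ARG are disjoint, even if an event may have several crossovers~\cite{Gus}. For general ARGs there are branch-and-bound methods~\cite{LSH} and heuristics~\cite{KwARG}. Song et al.~\cite{Song} developed lower and upper bounds for the model with both crossovers and gene conversions.

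When $k$ is small, one would like a running time of the form $f(k)$ times a polynomial. Let $c$-{\sc Recombination} be the problem in which each event has at most $c$ crossovers, so that $c=2$ is the model with gene conversion. If $c$ is unbounded and the ancestral sequence is known, the order of the sites is irrelevant, and the problem is that of representing softwired clusters. Kelk and Scornavacca~\cite{KS} proved this to be fixed-parameter tractable. They suggested that their approach might extend to other ways of constructing networks, among which they list binary characters. To our knowledge, the parameterized complexity has not been determined for any fixed $c\ge2$. We settle all these cases negatively.

We describe the ARGs in our reduction through \emph{cherry-picking sequences}. Janssen and Murakami~\cite{JM}, building on Linz and Semple~\cite{LS}, showed that such a sequence encodes a network, and that its subsequences encode networks contained in it. We let each pair of the sequence carry a set of sites, so that the tree at a site is encoded by the pairs carrying that site. Gene conversions suffice to realize the sequence whenever these sets form non-crossing partitions (Lemma~\ref{lem:sequence}).

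Hardness comes from deleting one leaf, which we call the \emph{ghost}. Several sampled sequences can reach distant parts of the network cheaply by copying from the ghost. At any one site, however, the ghost is in only one place. We use this competition to simulate a constraint satisfaction problem (Propositions~\ref{prop:yes} and~\ref{prop:no}). Table~\ref{tab:results} summarizes the outcome.

\begin{table}[h]
\caption{Complexity of explaining an $n\times m$ matrix with $k$ events. The last three rows hold for a known and for an unknown ancestral sequence.}\label{tab:results}
\centering
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c|}
\hline
\textbf{Result}&\textbf{Crossovers per event}&\textbf{Complexity}\\\hline\hline
\cite{KS}&unbounded&FPT (known ancestral sequence)\\\hline
Theorem~\ref{thm:hard}&fixed $c\ge2$&W[1]-hard\\\hline
Theorem~\ref{thm:hard}&fixed $c\ge2$&no $f(k)(nm)^{o(k/\log k)}$ time under ETH\\\hline
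Theorem~\ref{thm:alg}&fixed $c$&$f(k)(nm)^{O(k)}$ time\\\hline
\end{tabular}
\end{table}

\paragraph{Structure of the paper}
In Section~\ref{sec:prelim}, we define ARGs and tree-child sequences. In Section~\ref{sec:sites}, we add sites to these sequences. In Section~\ref{sec:construction}, we turn a constraint satisfaction problem into a matrix, and in Section~\ref{sec:correct}, we prove that the translation is faithful. In Section~\ref{sec:computation}, we derive the lower bounds and compare them with an algorithm. In Section~\ref{sec:discussion}, we close with open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ancestral recombination graphs}

Let $M$ be a binary matrix with a set $X$ of $n$ rows and with \emph{sites} $1,\dots,m$. We identify the column at site $j$ with the set $C_j\subseteq X$ of rows that have a~$1$ in it.

\begin{definition}
An \emph{ARG} on $X$ is a directed acyclic multigraph with one \emph{root} (indegree~0, outdegree~1), \emph{leaves} (indegree~1, outdegree~0) identified with $X$, \emph{tree nodes} (indegree~1, outdegree~2) and \emph{recombination nodes} (indegree~2, outdegree~1). Each recombination node divides the sites between its two incoming edges. A \emph{crossover} of the node is a pair of consecutive sites given to different edges. In a \emph{$c$-ARG}, every recombination node has at most $c$ crossovers.
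\end{definition}

An edge is \emph{inactive} at site $j$ if it enters a recombination node that gives $j$ to its other edge. The remaining edges form a spanning tree $T_j$, the \emph{local tree}. We do not prune $T_j$, so it may have sinks that are not leaves. A \emph{cluster} of $T_j$ is the set of leaves below one of its nodes.

\begin{definition}
An ARG \emph{explains $M$ with known root} if every nonempty $C_j$ is a cluster of $T_j$. It \emph{explains $M$ with unknown root} if, for every $j$, one of $C_j$ and $X\setminus C_j$ is a cluster of~$T_j$.
\end{definition}

This is the usual infinite sites model: site $j$ mutates once, above the node with the stated cluster. In the first version the ancestral sequence is all zero. The first condition implies the second.

\subsection{Tree-child sequences}

\begin{definition}
A \emph{tree-child sequence} on $X$ is a sequence $S=(x_1,y_1),\dots,(x_{|S|},y_{|S|})$ of pairs of distinct elements of $X$ with two properties. Every element except $y_{|S|}$ occurs as a first coordinate, and no element occurs as a second coordinate after it has occurred as a first coordinate.
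\end{definition}

The network $N(S)$ of such a sequence has, for each $y\in X$, a directed path from a node $\rho_y$ to the leaf $y$. The inner nodes of this path are nodes $u_i$, one for each $i$ with $y_i=y$, and larger indices lie higher. In addition, there is an edge $u_i\rho_{x_i}$ for every $i$. The root is $\rho_{y_{|S|}}$. Every node $u_l$ on the path of $x_i$ has $l<i$, so $N(S)$ is acyclic. Up to suppressing nodes of indegree and outdegree~1, this is the stack-free construction of~\cite{JM}.

\section{Sequences with sites}\label{sec:sites}

We now record which pairs are used at which site.

\begin{definition}
A \emph{sequence with sites} is a tree-child sequence in which the $i$th pair carries a nonempty set $I_i$ of sites, such that for each $x\ne y_{|S|}$ the sets $I_i$ with $x_i=x$ partition the sites. This partition is the \emph{itinerary} of $x$. It is \emph{non-crossing} if there are no sites $j_1<j_2<j_3<j_4$ with $j_1,j_3$ in one set and $j_2,j_4$ in another.
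\end{definition}

\emph{Picking at site $j$} is the following process. Initially, each element holds itself. We go through the sequence in order, and whenever $j\in I_i$, the element $y_i$ takes over everything held by $x_i$. The next lemma is a version, for ARGs, of the principle from~\cite{JM} that reduction implies containment.

\begin{lemma}\label{lem:sequence}
Let $S$ be a sequence with sites on $X$ whose itineraries are non-crossing. Then there is a $2$-ARG on $X$ with $|S|-|X|+1$ recombination nodes such that, for every $j$, each nonempty set held during the picking at site $j$ is a cluster of $T_j$.
\end{lemma}
\begin{proof}
In $N(S)$, keep the edge $u_i\rho_{x_i}$ only if $j\in I_i$. This leaves a spanning tree. Below $u_i$ lie the preceding node on the path of $y_i$ and, if $j\in I_i$, the whole path of $x_i$. All nodes $u_l$ on the latter path have $l<i$. By induction on $i$, the leaves below $u_i$ are therefore those held by $y_i$ after step~$i$.

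It remains to resolve the nodes $\rho_x$ that have several incoming edges. The \emph{span} of a set of sites is the smallest interval containing it. Take an incoming edge of $\rho_x$ whose set has the shortest span. No other set of the itinerary meets this span. Indeed, as there are no crossings, such a set would lie inside the span and have a shorter one.

Redirect the other incoming edges to a new node $\rho'$ and add the edge $\rho'\rho_x$. Let $\rho_x$ give the span to the chosen edge and all other sites to $\rho'\rho_x$. This uses at most two crossovers. Repeat at $\rho'$, and finally suppress all nodes of indegree and outdegree~1. The clusters found above are unchanged. An element that is a first coordinate $e\ge1$ times contributes $e-1$ recombination nodes, which gives the stated total.
\end{proof}

\section{From constraints to matrices}\label{sec:construction}

An instance of {\sc Binary CSP} has variables over a domain $\{1,\dots,d\}$ and $t$ constraints. Each constraint lists the allowed pairs of values of two distinct variables. We may assume that every variable occurs in a constraint and that every constraint allows some pair.

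\subsection{Threshold systems}

We first rewrite such an instance in a form that suits non-crossing itineraries.

\begin{definition}
A \emph{threshold system} has variables with values in $\{0,\dots,q\}$, divided into linearly ordered groups $\Gamma_1,\dots,\Gamma_h$. Each group has a list of \emph{clauses}. A clause is a disjunction of literals $x\ge a$, with $0\le a\le q$, on distinct variables of the group. The variables are matched in pairs, and the \emph{partner} $\bar x$ of $x$ lies in a different group.

A \emph{solution} satisfies all clauses and all inequalities $x+\bar x\le q$. It is \emph{orderly} if $x+\bar x=q$ for all $x$, and one can choose a true literal in each clause so that the chosen variables are non-decreasing along the list of each group.
\end{definition}

\begin{lemma}\label{lem:threshold}
From an instance of {\sc Binary CSP} one can compute in polynomial time a threshold system with $q=d^2$ and $\Theta(t)$ variables, with the following properties. If the instance is satisfiable, the system has an orderly solution. If the system has a solution, the instance is satisfiable.
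\end{lemma}
\begin{proof}
Call the variables and constraints of the instance \emph{items}. For each item, list its values or its allowed pairs as \emph{options} $1,\dots,q$, with repetitions if needed. Each item gets two groups.

The \emph{main} group is $\ell<w_1<\dots<w_e<r$, where each $w_i$ comes with a function $f_i\colon\{1,\dots,q\}\to\{0,\dots,q\}$. Its clauses, in lexicographic order of $(j,i)$, are
\[
\ell\ge j\ \vee\ w_i\ge f_i(j)\ \vee\ r\ge q+1-j\qquad(1\le j\le q,\ 1\le i\le e).
\]
The \emph{auxiliary} group is $\bar r<\bar\ell$. Its clauses, in order of $j$, are
\[
\bar r\ge j+1\ \vee\ \bar\ell\ge q+1-j\qquad(0\le j\le q),
\]
where literals with bound $q+1$ are omitted.

The variables $w_i$ express equalities as two inequalities, in the standard way. Let $u$ be a variable of the instance that occurs in a constraint $\gamma$. Let $g(j)$ be the $j$th option of $u$, and let $g'(j)$ be the value given to $u$ by the $j$th option of $\gamma$. The main group of $u$ gets two variables with functions $g$ and $q-g$. Their partners lie in the main group of $\gamma$ and have functions $q-g'$ and $g'$, respectively. In total there are between $8t$ and $20t$ variables.

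A satisfying assignment selects an option $j$ for each item. Set
\[
\ell=j-1,\quad w_i=f_i(j),\quad r=q-j,\quad \bar r=j,\quad\bar\ell=q+1-j.
\]
Partners then sum to $q$. In the main group, choose $\ell$ for the clauses with index below $j$, the $w_i$ for those with index $j$, and $r$ afterwards. In the auxiliary group, choose $\bar r$ below index $j$ and $\bar\ell$ from there on. This solution is orderly.

Conversely, take any solution and let $j=\bar r$ for each item. Auxiliary clause $0$ gives $j\ge1$, and auxiliary clause $j$ gives $\bar\ell\ge q+1-j$. Hence $\ell\le j-1$ and $r\le q-j$, so $w_i\ge f_i(j)$ for all $i$. For $u$ and $\gamma$ as above, with selected options $j_u$ and $j_\gamma$, the two partner inequalities give $g(j_u)\le g'(j_\gamma)\le g(j_u)$. Thus the selected options form a satisfying assignment.
\end{proof}

\subsection{Rows}

Fix $c\ge2$ and a threshold system from Lemma~\ref{lem:threshold}, with $\nu$ variables. There is a row $z_x$ for each variable $x$, and one further row $z_0$. These rows are the \emph{markers}. All other rows are \emph{backbone rows}.

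Each variable $x$ has three \emph{places}: a \emph{default place} $D_x$, and places $E_x$ and $F_x$. In addition, each $z_x$ owns two \emph{parking places} and $z_0$ owns $h+1$. There are $5\nu+h+1$ places, and we set
\[
k=5\nu+h .
\]

A place $\pi$ is a list of backbone rows $(\pi,0),\dots,(\pi,q)$. A \emph{spacer} is a list of $4k+5$ new backbone rows. The backbone rows are arranged in lists called \emph{branches}, which we read from bottom to top. The branch of a variable $x$ is
\[
\text{spacer},\ D_x,\ \text{spacer},\ E_x,\ \text{spacer},\ F_x,\ \text{spacer}.
\]
Each parking place $\pi$ has its own branch: spacer, $\pi$, spacer. For a backbone row $b$, let $\dn b$ consist of $b$ and the rows beneath it in its branch. We write $[\pi,a]$ for $\dn(\pi,a)$.

Informally, each place will have exactly one edge leading towards the markers. The height of this edge at $F_x$ is the value of $x$, and its height at $E_x$ is a copy of that value.

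\subsection{Columns}

The columns come in \emph{blocks}. We obtain $M$ by writing each block $ck+1$ times in succession before moving to the next block.

Suppose that every marker is put at some place. The \emph{rigid block} of this placement has one column for each spacer row $b$. It consists of $\dn b$ and the markers put at places beneath $b$ in its branch.

Call $x$ \emph{early} if $\bar x$ lies in a later group, and \emph{late} otherwise. For $g=1,\dots,h$ in turn, we schedule the following \emph{stages}:
\begin{enumerate}
\item a \emph{link stage} for each $x\in\Gamma_g$, in decreasing order of $x$;
\item the \emph{clause stage} of $\Gamma_g$;
\item a \emph{junction stage} for each early $x\in\Gamma_g$.
\end{enumerate}
The marker $z_x$ takes part in two stages: the link stage of $x$, and the junction stage of whichever of $x,\bar x$ is early. It \emph{rests} at its first parking place before these stages, at $E_x$ between them, and at its second parking place after them. The marker $z_0$ takes part in the $h$ clause stages. It rests at a different parking place in each of the $h+1$ periods around them.

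Let $\delta$ be the list obtained by writing $D_{\bar x},D_x$ for the junction stage of each early $x$, in the order of the stages. The blocks are as follows.
\begin{itemize}
\item \textbf{Tour.} The matrix begins with one rigid block for each entry of $\delta$, in reverse order. This block puts all markers at that entry. The stages follow the tour.
\item \textbf{Pauses.} After the tour and after each stage comes the rigid block that puts every marker at its resting place.
\item \textbf{Link stage of $x$.} One rigid block puts $z_x$ at $F_x$ and the other markers at their resting places. For $1\le a\le q$, block $a$ has the two columns
\[
[E_x,a]\qquad\text{and}\qquad[F_x,a-1]\cup\{z_x\}.
\]
If $x$ is early, the rigid block comes first, followed by $a=q,\dots,1$. If $x$ is late, this order is reversed.
\item \textbf{Clause stage.} Each clause, in list order, gives a block with one column per branch. If the clause contains $x\ge a$, the backbone rows of the column for the branch of $x$ are $[F_x,a]$. For every other branch they are the whole branch. Each column also contains the markers resting on its branch. No column contains $z_0$.
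\item \textbf{Junction stage of an early $x$.} For $a=q-1,\dots,0$, block $a$ has the two columns
\[
[E_x,a]\cup\{z_x\}\qquad\text{and}\qquad[E_{\bar x},q-1-a]\cup\{z_{\bar x}\}.
\]
\end{itemize}

\begin{observation}\label{obs:visit}
Every place receives a marker in some rigid block. There are at least two default places, and each receives all markers in some rigid block.
\end{observation}

\section{Satisfiability and explanation}\label{sec:correct}

\subsection{An orderly solution implies a small ARG}

\begin{proposition}\label{prop:yes}
If the threshold system has an orderly solution, then a $2$-ARG with $k$ recombination nodes explains $M$ with known root.
\end{proposition}
\begin{proof}
Let $\varphi$ be an orderly solution. Put $\varphi(E_x)=\varphi(F_x)=\varphi(x)$, and $\varphi(\pi)=0$ for all other places. We add a ghost leaf $\omega$, following the idea of attaching leaves in~\cite{LS}.

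\emph{Itineraries.} For each block, and at all sites of all its copies, we put $\omega$ at a place. Each marker either \emph{rides} with $\omega$ or \emph{sits} at one of its resting places. Markers not mentioned below sit at their current resting place.
\begin{itemize}
\item In the tour, $\omega$ is at the place of the block and all markers ride.
\item In a pause, $\omega$ stays where it was.
\item In the link stage of $x$, the ghost is at $F_x$. The marker $z_x$ sits at $E_x$ in the blocks $a\le\varphi(x)$ and rides in the other blocks.
\item In the block of a clause with chosen literal $x\ge a$, the ghost is at $F_x$ and $z_0$ rides.
\item In block $a$ of the junction stage of $x$ with $a\ge\varphi(x)$, the ghost is at $D_{\bar x}$, the marker $z_{\bar x}$ rides and $z_x$ sits at $E_x$. If $a<\varphi(x)$, the ghost is at $D_x$, the marker $z_x$ rides and $z_{\bar x}$ sits at $E_{\bar x}$.
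\end{itemize}
By the order of the blocks in the link and junction stages, the sites at which a marker sits at any given place form an interval. Hence these intervals, together with the set of sites at which it rides, form a non-crossing partition.

Now consider the ghost. Let $\sigma_g$ list the places $F_x$ with $x\in\Gamma_g$ in increasing order. Write $\delta=\delta_1\cdots\delta_h$, where $\delta_g$ comes from the junction stages of $\Gamma_g$. Since $\varphi$ is orderly, the successive places of $\omega$ are obtained by repeating or omitting letters in the word
\[
\delta^{\rm rev}\;\sigma_1^{\rm rev}\sigma_1\,\delta_1\;\cdots\;\sigma_h^{\rm rev}\sigma_h\,\delta_h .
\]
Each letter occurs twice, and these pairs nest like brackets. So the partition of the sites by the place of $\omega$ is also non-crossing.

\emph{The sequence.} Begin with a pair $(z,\omega)$ for each marker $z$, carrying the sites at which $z$ rides. Next, treat the branches one at a time. For a branch with bottom row $b_0$, append $(b,b_0)$ for its other rows $b$ from bottom to top, carrying all sites. For each place $\pi$ of the branch, insert one more pair directly after the pair of the row $(\pi,\varphi(\pi))$:
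\begin{itemize}
\item if $\pi$ is a resting place of $z$, insert $(z,b_0)$, carrying the sites at which $z$ sits at $\pi$;
\item otherwise insert $(\omega,b_0)$, carrying the sites at which $\omega$ is at $\pi$.
\end{itemize}
Finally, fix one bottom row $b^*$ and append $(b_0,b^*)$ for every other bottom row $b_0$, carrying all sites.

This is a sequence with sites on $X\cup\{\omega\}$, and its itineraries are non-crossing. It has $n-1$ pairs, plus one for each of the $k+1$ places. Lemma~\ref{lem:sequence} gives a $2$-ARG with $(n+k)-(n+1)+1=k$ recombination nodes. Delete $\omega$ and suppress its parent.

\emph{The columns.} Say that a marker is \emph{located} at $\pi$ if it sits at $\pi$ or rides with $\omega$ at $\pi$. Consider the sets held by a bottom row, ignoring $\omega$. For a spacer row $b$, the set $\dn b$ together with the markers located beneath $b$ is a cluster. This covers the rigid blocks and the columns that contain a whole branch.

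Similarly, $[\pi,a]$ together with the markers located at lower places of its branch is a cluster, with one proviso. The markers located at $\pi$ must all be included if $\varphi(\pi)<a$ and all be left out if $\varphi(\pi)>a$. Either choice is available if $\varphi(\pi)=a$. We check the remaining columns against this rule.
\begin{itemize}
\item In link block $a$, the only marker on the branch of $x$ is $z_x$. It is located at $E_x$ with $\varphi(x)\ge a$, or at $F_x$ with $\varphi(x)\le a-1$. In both cases both columns are clusters.
\item In a clause block, $z_0$ is located at $F_x$ for a true literal $x\ge a$, so it can be left out. Resting markers on the branch of a variable lie beneath its top place.
\item In junction block $a$ with $a\ge\varphi(x)$, the markers $z_x,z_{\bar x}$ are located at $E_x,D_{\bar x}$. If $a<\varphi(x)$, they are located at $D_x,E_{\bar x}$, and $\varphi(\bar x)=q-\varphi(x)\le q-1-a$. No other marker is on these two branches, so both columns are clusters.\qedhere
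\end{itemize}
\end{proof}

\subsection{A small ARG implies a solution}

Throughout this subsection, $G$ is a $c$-ARG with at most $k$ recombination nodes that explains $M$ with unknown root. Since $G$ has at most $ck$ crossovers, each block has a copy in which the local tree does not change. Fix such a copy, and call its local tree the \emph{tree of the block}. The trees of rigid blocks are \emph{rigid trees}. Connectivity always refers to the underlying undirected graph.

Every column is \emph{induced} by an edge $f$ of its local tree. This means that one side of $f$, the \emph{inside}, has exactly the rows of the column as its leaves. The backbone rows of a column form a nonempty subset of one branch.

\begin{observation}\label{obs:nested}
Let $f,f'$ be edges of a tree containing all backbone rows. Suppose that their insides contain nonempty sets $Y,Y'$ of backbone rows, each within one branch, and no other backbone rows. If $Y\subsetneq Y'$, the inside of $f$ is contained in that of $f'$. If $Y$ and $Y'$ lie in different branches, the insides are disjoint.
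\end{observation}

Indeed, two edges cut a tree into three parts, so one of the four intersections of their sides is empty. In each case the other three contain backbone rows, as there are at least three branches.

We first find edges that play the same role in all rigid trees. The argument is the pigeonhole principle behind chain reductions for hybridization networks; see~\cite{IKS}.

\begin{lemma}\label{lem:anchor}
Each spacer has consecutive rows $b,b'$, with $b$ beneath $b'$, whose parents are adjacent tree nodes. The edge between these parents lies in every local tree, and in every rigid tree it induces the column of the spacer row $b$.
\end{lemma}
\begin{proof}
Fix a rigid tree $T$. Let $b_1,\dots,b_{4k+5}$ be the rows of the spacer, and let $f_i$ induce the column of $b_i$. By Observation~\ref{obs:nested}, the insides of these edges are nested. For $i\ge2$, let $V_i$ be the inside of $f_i$ minus the inside of $f_{i-1}$. It is a subtree of $T$ whose only leaf of $G$ is $b_i$.

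At most $2k+1$ nodes are the root or an end of an inactive edge. Among the $4k+4$ disjoint sets $V_i$, two consecutive ones, $V_i$ and $V_{i+1}$, therefore contain no such node. All nodes of $V_i$ other than $b_i$ are then tree nodes of degree~3 in $T$. Exactly two edges of $T$ join $V_i$ to the rest of $T$, so summing degrees gives $3(|V_i|-1)+1=2|V_i|$. Thus $V_i$ consists of $b_i$ and its parent, and likewise for $V_{i+1}$. The edge $f_i$ joins these two parents. It enters a tree node, so it is never inactive.

In any rigid tree, the column of $b_i$ contains $b_i$ but not $b_{i+1}$, and both it and its complement have at least two rows. Of the three edges on the path between $b_i$ and $b_{i+1}$, only $f_i$ can induce it.
\end{proof}

Choose one such edge for each spacer, call it an \emph{anchor}, and let $A$ be the set of anchors. Removing $A$ from a rigid tree leaves $|A|+1$ \emph{pieces}. By Observation~\ref{obs:nested} and Lemma~\ref{lem:anchor}, these pieces divide the backbone rows into the same $|A|+1$ nonempty \emph{cells} in every rigid tree. One cell lies beneath the lowest anchor of each branch, and one consists of all rows above the highest anchors. The remaining cells lie between consecutive anchors of a branch, and there is one for each place. The piece of a place $\pi$ contains exactly the markers that the block puts at $\pi$.

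Each piece has a unique \emph{top} node, which is the root or the head of an anchor. The head of an anchor is the parent of a backbone row, so it always lies in the piece of the same cell. The root lies in the one remaining piece. Hence the top $\tau_\pi$ of the piece of $\pi$ is the same in all rigid trees.

\begin{lemma}\label{lem:forest}
The graph $G-A$ is a forest. One of its components, $K$, contains all markers and the cells of all places. Every other component contains exactly one cell.
\end{lemma}
\begin{proof}
Every node lies in a piece, so every component of $G-A$ contains a cell. By Observation~\ref{obs:visit}, all markers and the cells of all $k+1$ places lie in one component. The number $\kappa$ of components is therefore at most $|A|+1-k$.

If $G$ has $N$ nodes, it has at most $N-1+k$ edges. So $G-A$ has at most $N-(|A|+1-k)\le N-\kappa$ edges. A graph with $N$ nodes and $\kappa$ components has at least $N-\kappa$ edges, with equality only for forests. Hence equality holds throughout.
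\end{proof}

Let $B_\pi$ be the union of the paths in $K$ from $\tau_\pi$ to the rows in the cell of $\pi$. Paths in $K$ are unique, so these paths are directed and lie in the piece of $\pi$ in every rigid tree. Let $B$ consist of the anchors, the trees $B_\pi$, and the components of $G-A$ other than $K$.

\begin{lemma}\label{lem:backbone}
The graph $B$ is a subtree of every local tree, and it contains the root and all backbone rows. Exactly one edge $e_\pi$ leaves $B$ from each $B_\pi$. No other edge outside $B$ has an end in $B$.
\end{lemma}
\begin{proof}
Fix a place $\pi$, and take a default place $D\ne\pi$. In the tour, the piece of $D$ connects all markers and avoids $B_\pi$. For each place $\pi'\ne\pi$, some rigid tree has a piece that connects $B_{\pi'}$ to a marker and avoids $B_\pi$. So all markers and all $B_{\pi'}$ with $\pi'\neq\pi$ lie in one component of $K-B_\pi$.

Suppose that $K-B_\pi$ has another component $K'$. It contains no leaf. It also contains neither the root nor an end of an anchor, since those nodes, when they lie in $K$, lie in the trees $B_{\pi'}$. As $K$ is a tree, only one edge of $G$ joins $K'$ to the rest of $G$. However, a source of $K'$ needs an incoming edge from outside, and a sink of $K'$ needs an outgoing one. This is a contradiction.

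Thus exactly one edge $e_\pi$ joins $B_\pi$ to the rest of $K$. In a rigid tree with a marker at $\pi$, the directed path from $\tau_\pi$ to that marker uses $e_\pi$. Hence $e_\pi$ points away from $B_\pi$. As this holds for all places, no edge outside $B$ enters a node of $B$.

By Lemma~\ref{lem:forest}, each component of $G-A$ other than $K$ is a piece of every rigid tree. So $B$ is contained in every rigid tree. It follows that each node of $B$ other than the root has exactly one incoming edge in $G$, and this edge lies in $B$. Hence $B$ is a tree containing the root, and none of its edges is ever inactive.
\end{proof}

In each local tree, the path from the root to a marker leaves $B$ along exactly one edge $e_\pi$. We then say that the marker \emph{uses} $\pi$. In a rigid tree, every marker uses the place at which it is put. The next lemma shows that $G$ must behave as if it had a ghost.

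\begin{lemma}\label{lem:capacity}
In no local tree do two markers use two different default places.
\end{lemma}
\begin{proof}
Suppose that $z$ uses $D$ and $z'$ uses $D'\ne D$. The directed paths from $\tau_D$ to $z$ and from $\tau_{D'}$ to $z'$ in this local tree are disjoint and lie in $K$. Since $K$ is a tree, some edge $f$ of $K$ separates these two paths. The tour provides directed paths in $K$ from $\tau_D$ to $z'$ and from $\tau_{D'}$ to $z$. They traverse $f$ in opposite directions, which is impossible.
\end{proof}

\begin{lemma}\label{lem:values}
There are numbers $\val(\pi)\in\{0,\dots,q\}$ with the following properties. Suppose that a marker $z$ uses $\pi$ at site $j$, and let $Y$ be the set of backbone rows in $C_j$.
\begin{enumerate}
\item If $Y=[\sigma,a]$ and $z\in C_j$, then either $\pi$ lies beneath $\sigma$ on the same branch, or $\pi=\sigma$ and $\val(\pi)\le a$.
\item If $Y=[\sigma,a]$ and $z\notin C_j$, then $\pi$ does not lie beneath $\sigma$ on the same branch, and $\pi=\sigma$ implies $\val(\pi)\ge a$.
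\item If $Y$ is the whole branch of $\pi$, then $z\in C_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each column, fix an edge that induces it. This edge separates backbone rows, so it lies in $B$. Say that $\pi$ is \emph{inside} the column if the tail of $e_\pi$ is on the inside of this edge. A marker using $\pi$ belongs to the column exactly when $\pi$ is inside it. Observation~\ref{obs:nested}, applied to $B$, now compares columns at different sites.

Consider a rigid block that puts a marker at $\pi$. It shows that $\pi$ is inside the column of the spacer row directly above $\pi$, and outside that of the spacer row directly beneath $\pi$. By Observation~\ref{obs:nested}, this proves statement~3, and statements~1 and~2 for $\sigma\ne\pi$.

Let $\val(\pi)$ be the largest $a$ such that $\pi$ is outside some column with backbone rows $[\pi,a]$, or $0$ if there is none. Statement~2 for $\sigma=\pi$ holds by definition. If $\pi$ is inside a column with backbone rows $[\pi,a]$, it is inside every column with backbone rows $[\pi,a']$ for $a'>a$. This gives statement~1.
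\end{proof}

\begin{proposition}\label{prop:no}
If a $c$-ARG with at most $k$ recombination nodes explains $M$ with unknown root, then the threshold system has a solution.
\end{proposition}
\begin{proof}
Give $x$ the value $\val(F_x)$. We apply Lemma~\ref{lem:values} to the trees of the blocks.

In the block of a clause, $z_0$ belongs to no column. It must therefore use $F_x$ for some literal $x\ge a$ of the clause with $\val(F_x)\ge a$. So every clause is satisfied.

Next, we claim that $\val(E_x)\ge\val(F_x)$. Let $a=\val(F_x)$, and assume $a\ge1$. In link block $a$, the second column forces $z_x$ to use $D_x$ or $E_x$. The first column then forces it to use $E_x$ with $\val(E_x)\ge a$.

Finally, suppose that $\val(E_x)+\val(E_{\bar x})\ge q+1$ for an early $x$. Put $a=\val(E_x)-1$, so that $0\le a\le q-1$ and $\val(E_{\bar x})>q-1-a$. In junction block $a$, the marker $z_x$ must use $D_x$ and the marker $z_{\bar x}$ must use $D_{\bar x}$. This contradicts Lemma~\ref{lem:capacity}. Hence $\val(F_x)+\val(F_{\bar x})\le q$.
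\end{proof}

\section{Computational aspects of recombination problems}\label{sec:computation}

We consider the following problem, with either a known or an unknown root.

\medskip
\fbox{\parbox{0.85\linewidth}{
$c$-{\sc Recombination}\\
{\bf Instance:} A binary $n\times m$ matrix $M$ and an integer $k$.\\
{\bf Question:} Does a $c$-ARG with at most $k$ recombination nodes explain $M$?}}

\subsection{Lower bounds}

We use two known facts about {\sc Binary CSP}. It is W[1]-hard in the number $t$ of constraints, since it generalizes {\sc Clique}. Moreover, unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $f(t)\,d^{o(t/\log t)}$ for any computable $f$~\cite{Marx,KMPS}.

\begin{theorem}\label{thm:hard}
For every fixed $c\ge2$, and for both a known and an unknown root, $c$-{\sc Recombination} is W[1]-hard with parameter $k$. Unless ETH fails, it cannot be solved in time $f(k)(nm)^{o(k/\log k)}$ for any computable~$f$.
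\end{theorem}
\begin{proof}
Given an instance of {\sc Binary CSP}, apply Lemma~\ref{lem:threshold} and construct $M$ and $k$ as in Section~\ref{sec:construction}. This takes time polynomial in $t$ and $d$, and $k=\Theta(t)$.

If the instance is satisfiable, Proposition~\ref{prop:yes} gives a $2$-ARG with $k$ recombination nodes that explains $M$ with known root. If it is not, Proposition~\ref{prop:no} excludes every $c$-ARG with at most $k$ recombination nodes, even with unknown root. So the reduction is correct for both versions, and the two facts above carry over.
\end{proof}

The theorem also covers the model in which a maximum length for gene conversions is part of the input, since this length may be set to $m$.

\subsection{A picking algorithm}

To show that the exponent in Theorem~\ref{thm:hard} is nearly optimal, we analyse the backward search of Lyngs\o, Song and Hein~\cite{LSH}, with up to $c$ crossovers per event. The search is theirs, and we include it for comparison. As for networks in~\cite{JM}, the order in which we pick does not matter.

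We allow undefined entries in $M$. Let $R(M)$ be the least number of recombination nodes in a $c$-ARG that explains some completion of $M$. A column is \emph{trivial} if it has at most one~$1$ or, for an unknown root, at most one~$0$. There are three operations.
\begin{itemize}
\item A \emph{pick} deletes a trivial column, or deletes a row $x$ whose defined entries all occur in some other row $y$.
\item A \emph{merge} takes two rows that both have undefined entries and that agree wherever both are defined. It replaces them by their union.
\item A \emph{split} divides the sites into two sets with at most $c$ crossovers, and replaces a row by its two restrictions.
\end{itemize}

\begin{lemma}\label{lem:operations}
Picks preserve $R$. If $M'$ results from a merge, then $R(M)\le R(M')$, and if it results from a split, then $R(M)\le R(M')+1$. If $M$ has a column and admits no pick, equality holds for some merge or split.
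\end{lemma}
\begin{proof}
Deleting a row or a column does not increase $R$. A trivial column has a completion that every local tree explains. A picked row can be restored as a sibling of $y$. A merge is undone by replacing a leaf with two siblings. A split is undone by replacing two leaves with one recombination node above a single leaf. This proves the first two statements.

For the last, take an optimal ARG and a non-leaf node $v$ whose children are all leaves. There are at least two rows, so $v$ is not the root.

Suppose that $v$ is a tree node with children $x,y$. A cluster separating them is a singleton, and no column is trivial, so their completions agree. As no pick applies, both rows have undefined entries. Deleting the leaf $y$ gives an ARG for their merge.

Otherwise $v$ is a recombination node with child $x$. Split $x$ according to the division of sites at $v$, and replace $v$ and $x$ by two leaves, one on each incoming edge. At each site, the leaf on the active edge takes the role of $x$, and the entry of the other leaf is undefined. This ARG explains a completion of the new matrix with one recombination node fewer.
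\end{proof}

\begin{theorem}\label{thm:alg}
For fixed $c$, $c$-{\sc Recombination} can be solved in time $k^{O(k)}(nm^c)^k(nm)^{O(1)}$.
\end{theorem}
\begin{proof}
Apply picks in any order until none is left, and accept if no column remains. Otherwise branch over all merges, and over all splits if fewer than $k$ have been made. This is correct by Lemma~\ref{lem:operations}.

A split increases the number of rows with undefined entries by at most two, and a merge decreases it. Each search path therefore has at most $k$ splits and $2k$ merges. There are at most $(n+k)m^c$ choices for a split and $(2k)^2$ for a merge, which gives the bound.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that minimizing crossovers and gene conversions is W[1]-hard. The tractability of softwired clusters~\cite{KS} thus does not survive any fixed bound $c\ge2$ on the crossovers per event. In our proof, the bound is used only to force all columns of a block into one local tree. The lower bound and the picking algorithm still differ by a factor of $\log k$ in the exponent, a gap inherited from {\sc Binary CSP}.

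Our reduction does not address $c=1$, since the nested itinerary of the ghost needs two crossovers per event. It also uses long conversions, so it says nothing about conversions that cover a bounded number of sites.

The ARGs of Proposition~\ref{prop:yes} come from tree-child sequences with a single leaf deleted. The competition in Lemma~\ref{lem:capacity} takes place on this unsampled lineage. We expect that it is the only source of hardness.

\begin{conjecture}
The problem $2$-{\sc Recombination} is fixed-parameter tractable when the ARG is required to arise, as in Lemma~\ref{lem:sequence}, from a sequence with sites on the rows of $M$ alone.
\end{conjecture}

\end{document}
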